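\documentclass[11pt,a4paper]{article}


\usepackage{latexsym}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcounter{fact}
\newenvironment{claim}%
{\refstepcounter{fact}\begin{list}{}{\leftmargin3em\labelwidth2.5em}%
\item[(\thefact)]\itshape}{\end{list}}

\title{{\bf A short proof of the transitive orientation theorem for
bull-reducible Berge graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

\begin{abstract}
A bull is a triangle with two disjoint pendant edges, and a graph is
bull-reducible if its induced bulls are pairwise disjoint.  De
Figueiredo, Maffray and Villela Maciel showed that a bull-reducible
Berge graph without antiholes is transitively orientable unless it is
weakly chordal or has a homogeneous set.  We give a short proof of
their theorem.  Instead of building an orientation, we show that no
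edge of a hole lies on an odd closed walk without triangular chords.
\end{abstract}

\section{Introduction}

A \emph{hole} is an induced cycle on five or more vertices, and an
\emph{antihole} is the complement of a hole.  The graphs with neither
an odd hole nor an odd antihole are the \emph{Berge graphs}; by the
theorem of Chudnovsky, Robertson, Seymour and Thomas~\cite{CRST}, they
are exactly the perfect graphs.

We write $r$-$yxz$-$s$ for the \emph{bull} formed by a triangle $yxz$
and two pendant edges $ry$ and $zs$; bulls in a graph are always meant
to be induced.  Bull-free Berge graphs were proved perfect by
Chv\'atal and Sbihi~\cite{CS}, and Reed and Sbihi~\cite{RS} showed how
to recognize them.  Their structure was described by de Figueiredo,
Maffray and Porto~\cite{FMP}, who introduced box partitions, and later
by Chudnovsky and Penev~\cite{CP}.  Everett, de Figueiredo, Klein and
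Reed~\cite{EFKR} extended the results on perfection and recognition to
\emph{bull-reducible} graphs, those in which distinct bulls have no
common vertex.

A vertex \emph{sees} its neighbours and \emph{misses} all other
vertices, itself included.  A vertex outside a set $S$ is
\emph{partial} on $S$ if it sees some but not all of $S$.  The set $S$
is \emph{homogeneous} in $G$ if $2\le |S|<|V(G)|$ and no vertex is
partial on it.  A graph with no hole and no antihole is \emph{weakly
chordal}.  A graph is \emph{transitively orientable} if its edges can
be directed so that $u\rightarrow v\rightarrow w$ always implies
$u\rightarrow w$.  Our aim is a short proof of the following result of
de Figueiredo, Maffray and Villela Maciel.

\begin{theorem}[\cite{FMV}]\label{main}
If a bull-reducible Berge graph has no antihole, then it is weakly
chordal, or it has a homogeneous set, or it is transitively
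orientable.
\end{theorem}

The proof in~\cite{FMV}, the only one we know of, first derives
homogeneous sets from four configurations (wheels, double brooms,
spiked bulls and spiked locks).  It then builds a partition into boxes
with seven properties, orients each box by means of Gallai's list of
forbidden subgraphs, and checks seven orientation rules against one
another.  We keep the idea of boxes, but construct no orientation.  The
rules are replaced by one lemma on walks through a box
(Lemma~\ref{ear}).  This makes Gallai's list, the double broom and the
spiked graphs unnecessary, and no result on bulls is quoted without
proof.

A walk $w_0w_1\cdots w_m$ is \emph{straight} if $w_{i-1}$ misses
$w_{i+1}$ for $0<i<m$; thus $w_{i-1}=w_{i+1}$ is allowed.  For a
closed walk we require this for all $i$ modulo $m$.  An edge is
\emph{bad} if it lies on a closed straight walk of odd length.  Let
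${\cal G}$ be the class of bull-reducible graphs with no odd hole and
no induced $\overline{C}_6$.

\begin{theorem}\label{nobad}
In a graph of ${\cal G}$, no edge of a hole is bad.
\end{theorem}

We combine this with two classical facts about arbitrary graphs.
Consider the equivalence relation on edges generated by the pairs
$pq,qr$ such that $p$-$q$-$r$ is a chordless path, and call its classes
\emph{edge classes}.

\begin{lemma}[Gallai \cite{Gal}]\label{gallai}
A graph with no homogeneous set has at most one edge class.
\end{lemma}

\begin{lemma}[Ghouila-Houri \cite{Gho}, Gilmore and Hoffman
\cite{GH}]\label{gh}
A graph with no closed straight walk of odd length is transitively
orientable.
\end{lemma}

If $p$-$q$-$r$ is a chordless path, replacing a step $p\,q$ of a closed
straight walk by $p\,q\,r\,q\,p\,q$ keeps the walk straight and adds
four to its length.  So in each edge class either all edges are bad or
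none is.  The edges of a hole lie in one class, so we may speak of a
\emph{bad hole}, and a hole that shares an edge with a bad hole is bad.

Section~\ref{sec:lemmas} contains the local arguments, and
Section~\ref{sec:to} the proof of Theorem~\ref{nobad}.  The main
theorem follows at once.

\medskip

\emph{Proof of Theorem~\ref{main}.} The graph is in ${\cal G}$.  Assume
that it is not weakly chordal and has no homogeneous set.  Having no
antihole, it has a hole.  The edges of this hole are not bad, by
Theorem~\ref{nobad}.  Hence no edge is bad, by Lemma~\ref{gallai}, and
Lemma~\ref{gh} applies.  $\Box$

\medskip

The argument gives slightly more: every graph in ${\cal G}$ with a hole
and no homogeneous set is transitively orientable.

\section{Some lemmas}
\label{sec:lemmas}

For completeness we recall the standard proof of Gallai's lemma.

\medskip

\emph{Proof of Lemma~\ref{gallai}.} Let $E$ be an edge class and $S$
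the set of ends of its edges.  Suppose that a vertex $w$ is joined to
both ends of an edge $pq\in E$ by edges outside $E$.  If $p$-$q$-$r$ is
a chordless path, then $w$ sees $r$, since $wq\notin E$, and $wr$ is in
the class of $wp$.  Repeating this, we find that $w$ sees all of $S$.
A vertex outside $S$ that sees one end of an edge of $E$ sees both
ends, so no vertex is partial on $S$, and $S=V(G)$.  Therefore $w$
cannot exist; that is, no triangle has exactly one edge in any class.
So edges with a common end are in the same class, and as each class
covers $V(G)$ there is only one.  $\Box$

\medskip

In the rest of this section $G$ is a graph in ${\cal G}$.  By ``two
bulls'', or ``a second bull'', we always mean distinct bulls with a
common vertex, which is a contradiction.  No two vertices of a bull
have the same neighbourhood, so five vertices with the adjacencies of a
bull are automatically distinct.

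The vertices of a hole $C$ are written $c_0,\ldots,c_{\ell-1}$ in
cyclic order, with subscripts modulo the even number $\ell\ge 6$, and
are called \emph{even} or \emph{odd} after their subscripts.  A vertex
outside $C$ is
\begin{itemize}
\item a \emph{centre} of $C$ if it sees all of $C$;
\item a \emph{hat} of $C$ if it sees two consecutive vertices of $C$
and no other;
\item a \emph{clone} of $c_i$ if it sees $c_{i-1},c_i,c_{i+1}$ and at
most one other vertex of $C$, which is then $c_{i-3}$ or $c_{i+3}$.
\end{itemize}
Note that $c_i$ is the only vertex of its parity seen by a clone of
$c_i$.  The next two lemmas are versions of results of~\cite{EFKR}.

\begin{lemma}\label{attach}
A vertex $v$ outside a hole $C$ that sees an even vertex and an odd
vertex of $C$ is a centre, a hat or a clone.
\end{lemma}
\emph{Proof.} One of the arcs into which the neighbours of $v$ cut $C$
has odd length.  As there is no odd hole, $v$ sees two consecutive
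vertices.  If $v$ is not a centre, we may assume that it sees
$c_1,\ldots,c_k$, with $k\ge 2$, and misses $c_0$ and $c_{k+1}$.  If
$k\ge 4$, then $c_0$-$c_1c_2v$-$c_4$ and
$c_{k+1}$-$c_kc_{k-1}v$-$c_{k-3}$ are two bulls.  So $k\le 3$.  A
further neighbour $c_j$, with $k+2\le j\le\ell-1$, gives the bull
$c_0$-$c_1c_2v$-$c_j$ unless $j=\ell-1$, and the bull
$c_{k+1}$-$c_kc_{k-1}v$-$c_j$ unless $j=k+2$.  If $k=3$, it follows
that $v$ is a clone of $c_2$.  If $k=2$, we already have the bull
$c_0$-$c_1vc_2$-$c_3$, so $v$ is a hat.  $\Box$

\begin{lemma}\label{wheel}
Let $T$ be the set of centres of a hole $C$, and let $H$ be the
component of $G-T$ that contains $C$.  Then every vertex of $T$ sees
all of $H$.
\end{lemma}
\emph{Proof.} We argue on the distance from $C$, as is done
in~\cite{BH} for a class of bull-free graphs.  Suppose that $t\in T$
misses $v\in H$, where the distance $d\ge 1$ from $v$ to $C$ in $H$ is
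minimum.  Let $v$-$u$-$w$-$\cdots$ be a shortest path from $v$ to $C$
in $H$.

Let $d=1$.  By Lemma~\ref{attach} we may assume that $v$ sees $c_1$ and
no even vertex, or is a hat on $c_0c_1$, or is a clone of $c_0$.  Put
$i=1,0,-1$ respectively.  Then $v$-$c_1c_2t$-$c_4$ and
$v$-$c_ic_{i-1}t$-$c_{i-3}$ are two bulls.

Let $d=2$.  Then $u$ is partial on $C$.  The complement of $C$ is
$2$-edge-connected, so there are two non-adjacent pairs $c,c'\in C$
such that $u$ sees $c$ and misses $c'$.  Each gives a bull
$v$-$uct$-$c'$.

Let $d\ge 3$.  By Lemma~\ref{attach}, $w$ misses at least two vertices
$c$ of $C$, and each gives a bull $v$-$uwt$-$c$.  $\Box$

\medskip

Hats are a special case of the ``sensitive'' vertices removed
in~\cite{FMV}.  We need only this case, in which a walk can simply be
rerouted.

\begin{lemma}\label{hat}
If $x$ is a hat of a bad hole $C$, then $C$ is bad in $G-x$.
\end{lemma}
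\emph{Proof.} Let $x$ see $c_0$ and $c_1$, so that
$c_{-1}$-$c_0xc_1$-$c_2$ is a bull.  For $i=0,1$ put $N_i=N(x)\cap
N(c_i)$.  We use freely the reflection of $C$ that exchanges $c_0$ and
$c_1$.
\begin{claim}\label{h1}
The only common neighbour of $c_0$ and $c_1$ is $x$, and $N_0,N_1$
partition $N(x)$.
\end{claim}
Let $v\ne x$ see $c_0$ and $c_1$.  If $v$ is a hat, it gives a second
bull.  If it is a clone, say of $c_1$, then $c_{-1}$-$c_0xv$-$c_2$ or
$x$-$c_1vc_2$-$c_3$ is a second bull, according as $v$ sees or misses
$x$.  It remains to dispose of centres, which we do by assuming from
the start that $C$ has none.  This is legitimate: no vertex is partial
on the component $H$ of Lemma~\ref{wheel}, so a straight walk with an
edge in $H$ stays in $H$, and we may replace $G$ by $H$.

Finally, a neighbour $v$ of $x$ that misses $c_0$ and $c_1$ must see
$c_{-1}$, or else $c_{-1}$-$c_0c_1x$-$v$ is a second bull.  By symmetry
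it sees $c_2$, which creates a $C_5$.  This proves~(\ref{h1}).
\begin{claim}\label{h2}
Every neighbour of $x$ outside $C$ misses $c_{-1}$ and $c_2$, and every
vertex of $N_0$ sees all of $N_1$.
\end{claim}
Let $v\in N_1-c_0$; so $v$ misses $c_0$.  If $v$ sees $c_2$, it is a
hat, or a clone of $c_2$, and $c_0$-$c_1vc_2$-$c_3$ or
$x$-$vc_2c_3$-$c_4$ is a second bull.  So $v$ misses $c_2$.  It misses
$c_{-1}$ too, or else $c_{-1}$-$vxc_1$-$c_2$ is a second bull.  The
same holds for $w\in N_0-c_1$.  If $w$ missed $v$, then
$w$-$xvc_1$-$c_2$ would be a second bull.  This proves~(\ref{h2}).
\begin{claim}\label{h3}
If a vertex $p\ne x$ misses $x$ and has a neighbour $v\in N_i$, then
$p$ misses $c_i$.
\end{claim}
Suppose that $i=1$ and $p$ sees $c_1$.  By~(\ref{h1}), $p$ misses
$c_0$, so $v\notin C$, and $p\ne c_2$ by~(\ref{h2}).  Then $p$ sees
$c_{-1}$, or else $c_{-1}$-$c_0xc_1$-$p$ is a second bull.  Now
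$c_{-1}$-$pc_2c_1$-$x$ or $c_{-1}$-$pvc_1$-$c_2$ is a second bull,
according as $p$ sees or misses $c_2$.  This proves~(\ref{h3}).

\medskip

Take an odd closed straight walk through an edge of $C$.  At each
occurrence of $x$, the preceding and following vertices miss each
other, so they lie in the same $N_i$ by~(\ref{h2}).  Replace that
occurrence by $c_i$.  Two occurrences that are two steps apart are
replaced by the same vertex, so by~(\ref{h3}) the new closed walk is
straight.  It has the same length, avoids $x$, and still uses an edge
of $C$.  $\Box$

\medskip

An \emph{odd ear} of a set $B$ is a straight walk $y\,v_1\cdots
v_k\,y'$ in which $k\ge 2$ is even, $v_1,\ldots,v_k\in B$, and
$y,y'\notin B$.  Its \emph{ends} $y,y'$ may coincide, and both are
partial on $B$.  The next lemma is the main step.  Its case $k=2$ is
Lemma~4 of~\cite{FMV}, and its outcome corresponds to the configuration
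in Property~(vii) of that paper.

\begin{lemma}\label{ear}
Let $a,b$ be adjacent vertices outside a set $B$ such that $a$ sees all
of $B$ and $b$ misses all of $B$.  Suppose that $B$ has an odd ear
whose ends $y,y'$ miss $a$.  Then $y,y',b$ form a triangle, and, up to
exchanging $y$ and $y'$, there is a chordless path $u$-$v$-$w$ in $B$
such that $y'$ sees $u,v$ and misses $w$, while $y$ misses $v$.
\end{lemma}
\emph{Proof.} Let the ear be $y\,v_1\cdots v_k\,y'$.  We use induction
on $k$, over all choices of $B,a,b$.  So we may assume that no shorter
odd ear of $B$ has both ends in $\{y,y'\}$.  Let $p\in\{y,y'\}$.
\begin{claim}\label{switch}
If $p$ sees $v_i$ and misses $v_h$, where $|i-h|=1$, then $h=2$ or
$h=k-1$.
\end{claim}
Indeed, if $h$ is even, then $p\,v_i\,v_h\,v_{h+1}\cdots v_k\,y'$ is an
odd ear with $k-h+2$ inner terms, so $h=2$.  The case of odd $h$ is
symmetric.
\begin{claim}\label{red}
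If $u$-$v$-$w$ is a chordless path in $B$, and $p$ sees $u,v$ and
misses $w$, then $b$-$puv$-$w$ or $p$-$vwa$-$b$ is a bull, according as
$p$ sees or misses $b$.
\end{claim}
This is immediate.  In either bull, $w$ is the only vertex of $B$
missed by $p$.

\medskip

{\it Case 1: $k=2$.} The vertices $b,y,y'$ each see one vertex of the
triangle $av_1v_2$, and these three neighbours are different.  Each
non-adjacent pair among $b,y,y'$ forms a bull with the triangle, so
there is at most one such pair.  If there is one we get a $C_5$, and if
there is none we get a $\overline{C}_6$.

\medskip

{\it Case 2: $k=4$.} As $y\,v_3\,v_2\,y'$ is not an odd ear, we may
assume by symmetry that $y$ misses $v_3$.

Suppose that $y'$ misses $v_2$.  If $v_1$ misses $v_4$, then, there
being no $C_5$, $y$ misses $v_4$ and $y'$ misses $v_1$; so
$y$-$v_1v_2a$-$v_4$ and $y'$-$v_4v_3a$-$v_1$ are two bulls.  If $v_1$
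sees $v_4$, then one of $y,y'$ sees both of them, since
$y\,v_1\,v_4\,y'$ is not an odd ear.  Applying~(\ref{red}) to
$v_4$-$v_1$-$v_2$ and $v_1$-$v_4$-$v_3$ gives two bulls.

So $y'$ sees $v_2$, and also $v_1$ by~(\ref{switch}).  Thus
$v_1$-$v_2$-$v_3$ is the required path, and~(\ref{red}) gives a bull
that contains $v_2$ but not $y$.  It follows that $y$ sees $y'$ and
$b$, since otherwise $y$-$v_1y'v_2$-$v_3$ or $y$-$v_1v_2a$-$b$ is a
second bull.  Finally $y'$ sees $b$, or else $b,y,y',v_2,a$ induce a
$C_5$.

\medskip

{\it Case 3: $k\ge 6$, and $y$ misses $v_3$ or $y'$ misses $v_{k-2}$.}
Say $y$ misses $v_3$.  By~(\ref{switch}), it misses $v_4$ and $v_5$.
If $v_1$ sees $v_4$, then it sees $v_5$, or else
$y\,v_1\,v_4\,v_5\cdots y'$ is a shorter odd ear; and then
$y$-$v_1v_5v_4$-$v_3$ and $y$-$v_1v_5a$-$v_3$ are two bulls.  So $v_1$
misses $v_4$, and $y$-$v_1v_2a$-$v_4$ is a bull.  Hence $v_5$ misses
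$v_1$ (else $y$-$v_1v_5a$-$v_3$ is a second bull) and sees $v_2$ (else
$y$-$v_1v_2a$-$v_5$ is).  Then $v_6$ sees $v_2$, or else
$y\,v_1\,v_2\,v_5\,v_6\cdots y'$ is a shorter odd ear.  Now there is a
second bull: $y$-$v_6v_2a$-$v_4$ if $v_6$ sees $y$;
$y$-$v_1v_6a$-$v_4$ if $v_6$ sees $v_1$ but not $y$; and
$v_1$-$v_2v_6v_5$-$v_4$ if $v_6$ sees neither.

\medskip

{\it Case 4: $k\ge 6$, $y$ sees $v_3$, and $y'$ sees $v_{k-2}$.}
By~(\ref{switch}), both $y$ and $y'$ see all of
$B'=\{v_3,\ldots,v_{k-2}\}$.  Apply~(\ref{red}) to $y$ and
$v_4$-$v_3$-$v_2$, and to $y'$ and $v_{k-3}$-$v_{k-2}$-$v_{k-1}$.  The
resulting bulls both contain $b$, so they coincide.  Hence $y=y'$ and
$v_2=v_{k-1}$, and $v_2v_3\cdots v_{k-1}$ is an odd ear of $B'$ with
equal ends, which miss $y$.  If $y$ sees $b$, this contradicts the
induction hypothesis for $B',y,b$.

So $y$ misses $b$.  Each neighbour $v$ of $v_2$ in $B'$ gives a bull
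$y$-$vv_2a$-$b$.  Hence $v_3$ is the only such neighbour, and
$v_{k-2}=v_3$.  As $v_3$ sees $v_4$ and misses $v_{k-2}$, there is an
even $i$ with $4\le i\le k-4$ such that $v_3$ sees $v_i$ and misses
$v_{i+2}$.  We have $v_{i+2}\ne v_3$, because $v_{i+2}$ misses $v_i$.
So $v_2$-$v_3v_iy$-$v_{i+2}$ is a second bull.  $\Box$

\section{Transitive orientations}
\label{sec:to}

We divide the graph into levels, as in~\cite{FMP,FMV}, and show that no
component of a level has an odd ear.  Claims
(\ref{sides})--(\ref{partial}) below are counterparts of claims in the
proof of Theorem~3 of~\cite{FMV}, and the argument for~(\ref{common})
is adapted from that proof.

\subsection*{Proof of Theorem~\ref{nobad}}

Let $G$ be a smallest graph in ${\cal G}$ that has a bad hole.  For any
bad hole, no vertex is partial on the component $H$ of
Lemma~\ref{wheel}, so a straight walk with an edge in $H$ stays in $H$.
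By minimality $H=G$.  Together with Lemma~\ref{hat} this gives:
\begin{claim}\label{clean}
$G$ is connected, and no bad hole has a centre or a hat.
\end{claim}

Let $C$ be a shortest bad hole.  We use the following sets:
\begin{itemize}
\item $K_0$ consists of the vertices that see at least two odd vertices
of $C$;
\item $K_1$ consists of the vertices that see at least two even
vertices of $C$;
\item $V_i$ consists of the vertices whose neighbours in $C-c_i$ are
exactly $c_{i-1}$ and $c_{i+1}$.
\end{itemize}
The sets $V_i$ are pairwise disjoint, and $c_i\in V_i$.  The vertices
of $K_0\cup K_1$ are \emph{central} and the others \emph{peripheral}.
By~(\ref{clean}) and Lemma~\ref{attach}, $K_0$ and $K_1$ are disjoint,
and a peripheral vertex has at most one neighbour in $C$.  Claims
(\ref{types})--(\ref{partial}) also hold with the parities exchanged.
\begin{claim}\label{types}
A vertex of $K_0$ sees all odd vertices of $C$ or lies in $V_i$ for
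some even $i$.
\end{claim}
Let $v\in K_0-C$ miss an odd vertex.  That vertex lies on an arc of
$C$, of length between $4$ and $\ell-2$, that joins two successive odd
neighbours of $v$.  By Lemma~\ref{attach}, $v$ misses the interior of
the arc, so the arc and $v$ form a bad hole.  By the choice of $C$ the
arc has length $\ell-2$, which proves~(\ref{types}).
\begin{claim}\label{sides}
No peripheral vertex has neighbours in both $K_0$ and $K_1$.
\end{claim}
Suppose that a peripheral vertex $z$ sees $u\in K_0$ and $w\in K_1$.
If $z$ has a neighbour in $C$, we may assume by symmetry that this
neighbour is odd, and take it as $w$.  So $u\notin C$.  Suppose that
$u$ is a clone, say of $c_0$.  We may assume that $z$ misses $c_{-1}$.
Then $z$-$uc_0c_{-1}$-$c_{-2}$ is a bull, and $c_{-1}$-$uzc_1$-$c_2$ or
$z$-$uc_0c_1$-$c_2$ is a second one, according as $z$ sees or misses
$c_1$.  So $u$ is not a clone, and if $w\notin C$ the same holds for
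$w$.

Thus $C\cup\{u,w\}$ induces a connected bipartite graph, in which $u$
and $w$ lie on opposite sides and are the only neighbours of $z$.  As
there is no odd hole, $u$ sees $w$.  Each non-adjacent pair $c\in
N(u)\cap C$, $c'\in N(w)\cap C$ gives a bull $c$-$uzw$-$c'$, so there
is at most one such pair.  Hence some $c_i\in N(w)$ sees all of
$N(u)\cap C$, and some $c_h\in N(u)$ sees all of $N(w)\cap C$.  Then
$u\in V_i$, $w\in V_h$ and $h=i\pm1$.  Replacing $c_i,c_h$ by $u,w$
gives a bad hole with hat $z$, contrary to~(\ref{clean}).  This
proves~(\ref{sides}).
\begin{claim}\label{index}
For each component $B$ of $G[K_0]$ there is an even $i$ such that
$c_{i-1}$ and $c_{i+1}$ see all of $B$, while the even vertices of
$C-c_i$ lie outside $B$ and miss all of $B$.
\end{claim}
By~(\ref{types}) it suffices to show that $B$ meets at most one $V_i$.
Otherwise take a shortest path in $B$ whose ends lie in two different
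sets $V_i$.  Say it starts with $v\in V_0$, followed by $u$; only its
first vertex is in $V_0$.  On the bad hole obtained from $C$ by
replacing $c_0$ with $v$, the vertex $u$ sees $v$ and two odd vertices,
so it is a clone of $v$.  As $u\notin V_0$, it has exactly three odd
neighbours.  So $u$ is in no $V_i$, and $\ell=6$ by~(\ref{types}).
Hence the path has a third vertex $w$, and $w$ sees $c_3$
by~(\ref{types}).  Since $w\notin K_1$, we may assume that $w$ misses
$c_4$.  Then $v$-$uwc_3$-$c_4$ is a bull.  So $w$ sees $c_2$, or else
$v$-$uwc_3$-$c_2$ is a second bull.  Now $c_2$-$wuc_5$-$c_4$ or
$w$-$uvc_5$-$c_4$ is a second bull, according as $w$ sees or misses
$c_5$.  This proves~(\ref{index}).
\begin{claim}\label{partial}
With $B$ and $i$ as in~(\ref{index}), every vertex partial on $B$
misses $c_{i-1}$ and $c_{i+1}$.
\end{claim}
Let $i=0$, and suppose that a partial vertex $y$ sees $c_1$.  Take an
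edge $uv$ of $B$ such that $y$ sees $u$ and misses $v$.  We have
$y\notin K_0$, so $y\in K_1$ by~(\ref{sides}), and $y$ is a clone of
$c_1$.  It misses $c_{-2}$, or else $y,c_1,v,c_{-1},c_{-2}$ induce a
$C_5$.  So $y\in V_1$ by~(\ref{types}), and $y$-$uvc_{-1}$-$c_{-2}$ is
a bull.  There is a second bull: $v$-$c_1yc_2$-$c_3$ if $c_3$ misses
$v$; $y$-$uc_{-1}v$-$c_3$ if $c_3$ sees $v$ but not $u$; and
$y$-$uvc_3$-$c_4$ if $c_3$ sees both.  This proves~(\ref{partial}).

\bigskip

For $h\ge 0$, let the \emph{level} $L_h$ be the set of vertices at
distance $h$ from $K_0$.  A \emph{box} is the vertex set of a component
of some $G[L_h]$, and a \emph{cross edge} is an edge between
consecutive levels.  We have $K_1\subseteq L_1$, so the edges of $C$
are cross edges.  By~(\ref{sides}), the peripheral vertices of $L_1$
miss all of $K_1$.  So a box is either \emph{central}, that is, a
component of $G[K_0]$ or $G[K_1]$, or \emph{peripheral}, that is, made
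of peripheral vertices only.

Consider an odd closed straight walk through an edge of $C$.  It takes
a positive even number of steps along cross edges.  So between some two
successive such steps it takes an odd number of steps, all inside one
box.  \emph{Hence some box has an odd ear.}  Let $j$ be minimum such
that a box in $L_j$ has one.
\begin{claim}\label{central}
No central box has an odd ear.
\end{claim}
Otherwise, by~(\ref{index}) and~(\ref{partial}), Lemma~\ref{ear}
applies with $(a,b)=(c_{i+1},c_{i+2})$ and with
$(a,b)=(c_{i-1},c_{i-2})$.  So both ends of the ear see $c_{i+2}$ and
$c_{i-2}$, and in the notation of that lemma $c_{i+2}$-$y'uv$-$w$ and
$c_{i-2}$-$y'uv$-$w$ are two bulls.  This proves~(\ref{central}); in
particular $j\ge 1$.

\medskip

The \emph{parents} of a vertex of $L_h$ are its neighbours in $L_{h-1}$
if $h\ge 1$, and its odd neighbours in $C$ if $h=0$.
\begin{claim}\label{parents}
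Let $p\in L_h$.  No parent of $p$ is equal or adjacent to a peripheral
vertex of $L_{h+1}$, and each vertex of $L_{h+2}$ misses some parent of
$p$.
\end{claim}
This is clear for $h\ge1$.  For $h=0$ it holds because $p$ has at least
two parents, all in $C\cap K_1$, and the vertices of $L_2$ are
peripheral.
\begin{claim}\label{nested}
If $u,v$ are adjacent peripheral vertices of $L_h$, where $h\le j$,
then one of them sees all parents of the other.
\end{claim}
Suppose that a parent $p$ of $u$ misses $v$ and a parent $p'$ of $v$
misses $u$.  From each of $p,p'$, follow parents down to $L_0$ and then
to a parent in $C-N(u)$.  This is possible, and $C-N(u)$ is connected,
because $u$ has at most one neighbour in $C$.  So there is a walk of
cross edges from $u$ to $v$ whose inner vertices lie in $C\cup
L_0\cup\cdots\cup L_{h-1}$ and include no common neighbour of $u$ and
$v$.  Let $q_0\cdots q_m$ be a shortest such walk.  It is a path, $m$
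is even, $m\ge 4$, and no cross edge is a chord of it.  No inner vertex
lies in the box of $u$ and $v$.  So any chord other than $uv$ joins two
inner vertices $q_s,q_t$, with $s<t$, that lie in one box.  But then
$q_{s-1}q_sq_tq_{t+1}$ is an odd ear of that box, contrary
to~(\ref{central}) or to the choice of $j$.  So the path and $uv$ form
an odd hole.  This contradiction proves~(\ref{nested}).
\begin{claim}\label{common}
The vertices of a peripheral box in $L_h$, where $h\le j$, have a
common parent.
\end{claim}
Otherwise let $S$ be a minimal connected subset of the box with no
common parent.  As $|S|\ge2$, there is a chordless path
$s_1$-$\cdots$-$s_m$ in $S$, with $m\ge 2$, such that $S-s_1$ and
$S-s_m$ are connected.  These two sets have common parents $p$ and
$p'$, which miss $s_1$ and $s_m$ respectively.  By~(\ref{nested}),
$m\ge 3$.  Let $g,g'$ be parents of $p,p'$.  By~(\ref{parents}),
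$s_1$-$s_2s_3p$-$g$ is a bull.  A second bull is
$s_m$-$s_{m-1}s_{m-2}p'$-$g'$ if $m\le 4$, and $s_1$-$s_2s_3p$-$s_5$ if
$m\ge 5$.  This proves~(\ref{common}).
\begin{claim}\label{below}
Let $uv$ be an edge in $L_h$, where $h\le j$, and let $z$ be a
peripheral vertex of $L_{h+1}$ that sees $u$ and misses $v$.  Then
there is a bull $z$-$uva$-$b$ in which $z$ is the only peripheral
vertex of $L_{h+1}$.
\end{claim}
If $u,v$ are peripheral, take a common parent $a$ of $u,v$ and a parent
$b$ of $a$ that misses $z$.  If they are central, take $i$
from~(\ref{index}), and let $(a,b)$ be one of $(c_{i+1},c_{i+2})$ and
$(c_{i-1},c_{i-2})$ that contains no neighbour of $z$.  This
proves~(\ref{below}).

\medskip

Now let $B\subseteq L_j$ be a box with an odd ear, and let
$y\,v_1\cdots v_k\,y'$ be a shortest odd ear of $B$.  Its ends lie in
$L_{j-1}\cup L_{j+1}$.  By~(\ref{central}) and~(\ref{common}), $B$ is
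peripheral and has a common parent $a$.
\begin{claim}\label{missa}
Both $y$ and $y'$ miss $a$.
\end{claim}
Suppose that $y$ sees $a$; then $y\in L_{j-1}$.  By~(\ref{below}),
applied to the edge $ay$, each $z\in B$ that misses $y$ gives a bull
that contains $y$ and meets $B$ in $z$ alone.  So there is such a bull
for $z=v_2$, and $y$ sees all of $B-v_2$.  If $k\ge 4$, then $y$ sees
$v_3$, and it sees $v_4$ because $y\,v_3\,v_4\cdots y'$ is not an odd
ear.  So $g$-$yv_4v_3$-$v_2$ is a second bull, for any parent $g$ of
$y$.  If $k=2$, then $y'\in L_{j+1}$ by~(\ref{nested}),
and~(\ref{below}) gives a second bull, containing $y'$, $v_2$ and
$v_1$.  This proves~(\ref{missa}).

\medskip

Let $b$ be a parent of $a$, chosen to miss $y$ if $y\in L_{j+1}$.
By~(\ref{parents}) and~(\ref{missa}), Lemma~\ref{ear} applies to
$B,a,b$.  So $y$ sees $b$, whence $y\in L_{j-1}$; and $y'$ sees $y$,
whence $y'\in L_{j-1}$.  In the notation of that lemma,
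$b$-$y'uv$-$w$ is a bull with three vertices in $B$.  But $v$ sees $y'$
and misses $y$, so~(\ref{below}) gives a second bull, which meets $B$
in $v$ alone.  This contradiction proves Theorem~\ref{nobad}.  $\Box$

\section{A remark on colouring}

In~\cite{FMV}, Theorem~\ref{main} is the basis of a colouring
algorithm, which obtains its transitive orientations from the box
partition and the orientation rules.  Nothing is lost by doing without
them.  Let $G\in{\cal G}$ have $n$ vertices, $m$ edges, a hole and no
homogeneous set.  In a transitive orientation, the two edges of a
chordless path $p$-$q$-$r$ both enter $q$ or both leave $q$.  By
Lemma~\ref{gallai}, the direction of one edge therefore determines all
the others.  Since a transitive orientation exists, and its reverse is
transitive too, directing one edge arbitrarily and propagating this
constraint finds one in time O$(nm)$.  This is the classical forcing
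procedure; see~\cite{Gol}.

\end{document}
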